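\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{ex}[dfn]{Example}
\newtheorem{exs}[dfn]{Examples}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\Rem}{\noindent {\sc Remark. }}
\newcommand{\Proof}{\noindent {\sc Proof. }}
\newcommand{\eop}{$\square$\vspace{3mm}}
\newcommand{\ra}{\rightarrow}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathord{\mathcal{F}}}
\newcommand{\cH}{\mathord{\mathcal{H}}}
\newcommand{\cV}{\mathord{\mathcal{V}}}
\newcommand{\dH}{d_{\mathcal{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf On the horizontal metric of a Riemannian foliation in positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
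We answer, for regular Riemannian foliations, a question of Wilking about the
metric defined by horizontal curves in a positively curved manifold.
At large scales this metric is controlled by curvature alone, and we prove a
Bonnet--Myers theorem for it which holds in every dimension and for every
topological type. At small scales there is no control: the horizontal
distribution of a positively curved Riemannian submersion can be prescribed
near a fibre, and can in particular be integrable there.
\end{abstract}

\section*{Introduction}

Horizontal curves play an important part in the study of Riemannian foliations
under lower curvature bounds (see for example \cite{AGW,GW,LW,Sp}).
The basic result is due to Wilking \cite[Theorem 1]{W}: any two points of a
complete positively curved manifold with a singular Riemannian foliation are
joined by a horizontal curve. The infimum of the lengths of such curves is
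therefore a metric $\dH$. Wilking observed that for an action of cohomogeneity
one on a sphere, $\dH$ does not induce the topology of the manifold, and he asked
whether more can be said about this metric than that it is finite.
Two things are left undecided by his theorem. First, the proof shows that certain
sets are open, and gives no estimate for $\dH$. Secondly, his example depends on
the singular leaves. For a regular foliation one might hope that positive
curvature makes the horizontal distribution bracket generating, in which case
Chow's theorem \cite{Mo} would apply.

Some information is available in special situations. Shi and Xie \cite{SX} proved
that the diameter of $\dH$ equals $\pi$ for polar foliations and for infinitesimally
polar actions on the unit sphere. Speran\c{c}a \cite{Sp} studied the O'Neill
tensor of positively curved foliations with bounded holonomy.
We know of no published estimate for $\dH$ on a general positively curved manifold.

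In this paper we decide both points for regular foliations.
Suppose that the sectional curvature is at least $1$ and that the transverse
curvature is at most $K$. We prove that
$$ \dH(x,y)\leq 2\pi+CK^{8}\,d(x,y)\;,$$
where $d$ is the Riemannian distance and $C$ is an absolute constant
(Theorem \ref{large1}). The diameter of $\dH$ is thus bounded in terms of $K$ only.
Nothing is assumed about the dimension, the topology or the holonomy, and no upper
bound for the curvature of the ambient manifold is used.
The additive constant in this inequality cannot be lowered below $\pi$, and it
cannot be dropped even for submersions. Indeed, we show that every germ of a
distribution of the right rank and corank occurs as the horizontal distribution of
any given positively curved submersion, after a small change of metric which
keeps the curvature positive (Theorem \ref{small1}).

The paper has four sections. In the first one we fix the notation, introduce the
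horizontal metric and bound the two fundamental tensors in terms of $K$.
The second section deals with the dual holonomy fields of \cite{Sp}.
Along a geodesic, their behaviour is governed by Wilking's transversal Jacobi
equation. We need a version for curves which are slightly bent, and in which the
O'Neill tensor is only known to be small in a weak sense.

In section 3 we show how to change the connection of a Riemannian submersion near
a fibre while lowering the curvature operator arbitrarily little.
Such a change alters the $1$-jet of the metric along the fibre, so it is not covered by the local flexibility
lemma of B\"ar and Hanke \cite{BH}. We compensate for it by rescaling the base and the
fibres with two different powers of the distance to the fibre. Radial rescalings of
this kind were used, for another purpose, by Pro and Wilhelm \cite{PW}.

The main theorems are proved in section 4. We should say what they do not
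contain. They do not cover singular foliations, and they do not bear on Wilking's
conjecture on the completeness of dual leaves in non-negative curvature.
The exponent $8$ is only what the proof gives, and we do not know whether the
diameter of $\dH$ has a bound independent of $K$.

\section{Riemannian foliations and horizontal curves}

\subsection{Riemannian foliations} \label{sec:rf}

We begin with the standard facts which will be used later; details can be found
in \cite{GW,ON}. Manifolds are connected, and metrics and foliations are smooth.
A foliation $\cF$ of a Riemannian manifold $(M,g)$ is {\em Riemannian} if it is locally
given by the fibres of Riemannian submersions. The targets of these submersions
are the {\em local quotients}, and their sectional curvature is the
{\em transverse curvature} of $\cF$. We write $R^{T}$ for their curvature tensor.
Our foliations are regular and have codimension at least two.

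The local quotients are related to each other by isometries. Hence a horizontal curve
with compact domain projects to a chain of curves in local quotients, matched
by these isometries, and so does any curve close to it. Conversely, a chain which is
$C^{1}$-close to this projection has a unique horizontal lift with the given initial point.
We shall treat such a chain as a curve in a single Riemannian manifold.
The variational formulas apply to it, because the boundary terms at the junctions cancel.

Let $T(M)=\cV\oplus\cH$ be the decomposition into the vertical and the horizontal
bundle, with components denoted by the superscripts $v$ and $h$. We write $D$ for the
metric connections on $\cV$ and on $\cH$ obtained by projecting the Levi-Civita
connection $\nabla$. For a vertical field $V$ and a projectable horizontal field $X$ put
$$ S_{X}V=(\nabla_{V}X)^{v}\;,\qquad A_{X}V=(\nabla_{V}X)^{h}=(\nabla_{X}V)^{h}\;.$$
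Both are tensors. The operator $S_{X}$ is symmetric, and for horizontal $Y$ the
expression $\ip{A_{X}V}{Y}=-\ip{V}{\nabla_{X}Y}$ is skew in $X$ and $Y$.
By O'Neill's formula, the transverse curvature of the plane spanned by orthonormal horizontal
vectors $X,Y$ exceeds its curvature in $M$ by $3|(\nabla_{X}Y)^{v}|^{2}$.
Finally, $R_{X}=R(\,\cdot\,,X)X$ denotes the Jacobi operator of $M$.

\subsection{The horizontal metric}

\begin{dfn}
The horizontal distance $\dH(x,y)\in[0,\infty]$ of two points of $M$ is the infimum of
the lengths of the piecewise $C^{1}$ horizontal curves from $x$ to $y$.
\end{dfn}

\begin{exs} \rm \label{hm1}
(i) For a Riemannian product, foliated by one of the factors, two different points
of a leaf have infinite horizontal distance.

(ii) The horizontal distributions of the Hopf fibrations of round spheres are bracket
generating, so in this case $\dH$ induces the usual topology.

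(iii) Write the points of $S^{3}$ as $(e^{i\alpha}\cos t,e^{i\beta}\sin t)$, with
$0\leq t\leq\pi/2$. Fix a small $a>0$ and a smooth function $\chi(t)$ which equals $1$ for
$t\leq\pi/2-a$ and vanishes near $\pi/2$. The metrics
$$ g_{\eps}=dt^{2}+\cos^{2}t\,d\alpha^{2}+\sin^{2}t\,(d\beta-\eps\chi\,d\alpha)^{2} $$
are smooth, and converge smoothly to the round metric as $\eps\ra 0$.
For $\eps\neq0$ the Killing field $\partial_{\alpha}+\eps\partial_{\beta}$ has no zeros, so
its orbits form a Riemannian foliation. On the set $t\leq\pi/2-a$ the horizontal bundle
is the kernel of $d\alpha$. A horizontal curve joining two different points of the circle
$t=0$ has to leave this set, and therefore has length at least $\pi-2a$.
\end{exs}

\subsection{Bounds for the fundamental tensors} \label{sec:bft}

Until the end of section 2 we assume that $M$ is complete, with sectional curvature at
least $1$, and that the transverse curvature is at most $K$. By O'Neill's formula
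$K\geq1$. We put $k=\sqrt{K}$. Bounds of the following kind go back to Tapp \cite{T}.

\begin{lem} \label{bft1}
Let $X$ be horizontal and $V$ vertical. Then
$$ |A_{X}V|\leq k|X||V|\;,\qquad |S_{X}V|\leq k|X||V|\;,\qquad
   |(R_{X}V)^{h}|\leq k|X|\,\ip{R_{X}V}{V}^{1/2}\;.$$
\end{lem}

\Proof
The first inequality follows from O'Neill's formula. That formula also gives
$\ip{R_{X}Y}{Y}\leq K|X|^{2}|Y|^{2}$ for horizontal $Y$, so the third one
is the Cauchy--Schwarz inequality for the non-negative operator $R_{X}$.

For the second, let $X$ and $V$ be unit vectors, and let $c$ be the geodesic with
initial velocity $X$, defined on $[0,t_{0}]$ with $t_{0}=\pi/k$.
Extend $V$ to a parallel field. Choose a variation of $c$ with variation
field $(1-t/t_{0})V$, whose curves start on the leaf of $c(0)$ and end at $c(t_{0})$.
Their projections have fixed end points. By Wirtinger's inequality and the choice of $t_{0}$, the second
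variation of the energy of the projections is non-negative.
Projection does not increase the energy and preserves that of $c$, so the
second variation of the energy in $M$ is non-negative too.
It is at most $\ip{S_{X}V}{V}+1/t_{0}$, whence $\ip{S_{X}V}{V}\geq-k/\pi$.
Now replace $X$ by $-X$ and use the symmetry of $S_{X}$.
\eop

\section{Dual holonomy along horizontal curves}

\subsection{Dual holonomy fields}

We call a curve $c:[0,\pi]\ra M$ {\em admissible} if it is horizontal, of class $C^{1,1}$,
and $|c'(0)|=1$. For such a curve we write $X=c'$ and $\kappa=\nabla_{t}X$.
The acceleration $\kappa$ is horizontal, and is the lift of the acceleration of the
projection of $c$. We denote by $b(c)$ the essential supremum of $|\kappa|$.
Thus $|X|$ differs from $1$ by at most $\pi b(c)$.

Following \cite{Sp}, a {\em dual holonomy field} along $c$ is a vertical field $\nu$ with
$$ D\nu=-S_{X}\nu\;.$$
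It is determined by its value at any one point, and is either zero or nowhere zero.

\begin{prop} \label{dh1}
Let $\nu\neq0$ be a dual holonomy field along an admissible curve, and put
$u=1/|\nu|$, $n=u\nu$, $s=\ip{S_{X}n}{n}$ and $\varrho=\ip{R_{X}n}{n}$.
Then $u'=su$, and almost everywhere
\begin{eqnarray}
s'+s^{2}+\varrho & \leq & |A_{X}n|^{2}+k|\kappa|\;, \label{eq:ric} \\
D(A_{X}\nu) & = & -(R_{X}\nu)^{h}-3A_{X}S_{X}\nu+A_{\kappa}\nu\;. \label{eq:da}
\end{eqnarray}
\end{prop}

\Rem
For a geodesic, Inequality (\ref{eq:ric}) is the rank one case of Wilking's transversal
Jacobi equation \cite{W}, in the form given to it in \cite{Sp}.
\vspace{3mm}

\Proof
Vary a horizontal geodesic through horizontal geodesics with the same projection.
The resulting Jacobi field $J$ is vertical, it may have any given vertical value at
a given point, and it satisfies $\nabla_{t}J=S_{X}J+A_{X}J$. Differentiate once
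more and take the vertical and the horizontal part of the Jacobi equation.
This gives the tensor identities
\begin{eqnarray*}
(D_{X}S)_{X}V & = & -S_{X}^{2}V+A_{X}^{\ast}A_{X}V-(R_{X}V)^{v}\;,\\
(D_{X}A)_{X}V & = & -2A_{X}S_{X}V-(R_{X}V)^{h}\;.
\end{eqnarray*}
Along an admissible curve we have $DX=\kappa$ and $D\nu=-S_{X}\nu$.
Hence the second identity yields Equation (\ref{eq:da}), and the first one yields
$$ \ip{S_{X}\nu}{\nu}'=-3|S_{X}\nu|^{2}+|A_{X}\nu|^{2}-\ip{R_{X}\nu}{\nu}
   +\ip{S_{\kappa}\nu}{\nu}\;.$$
From $(|\nu|^{2})'=-2\ip{S_{X}\nu}{\nu}$ we get $u'=su$. Therefore
$$ s'=2s^{2}-3|S_{X}n|^{2}+|A_{X}n|^{2}-\varrho+\ip{S_{\kappa}n}{n}\;.$$
It remains to use $|S_{X}n|\geq|s|$ and Lemma \ref{bft1}.
\eop

Dual holonomy fields describe how the end point of a horizontal curve moves when the
curve is varied. For a horizontal field $Z$ of class $C^{1,1}$ along $c$ we put
$$ N(Z)=\|D^{2}Z\|_{\infty}+4K\|Z\|_{\infty}\;.$$

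\begin{lem} \label{dh2}
Let $c$ be admissible with $|X|\leq2$, and let $Z$ be a horizontal field of class $C^{1,1}$
along $c$ which vanishes near $0$. There is a variation $c_{\tau}$ of $c$ through
admissible curves with the same initial point and velocity, whose variation field $W$
has horizontal part $Z$, and for which
\begin{enumerate}
\item[(i)] $b(c_{\tau})\leq b(c)+|\tau|N(Z)+o(\tau)$, and
\item[(ii)] $\ip{W(\pi)}{\nu(\pi)}=2\int_{0}^{\pi}\ip{A_{X}\nu}{Z}\,dt$ for every dual
holonomy field $\nu$.
\end{enumerate}
\end{lem}

\Proof
Let $\gamma$ be the projection of $c$, and let $c_{\tau}$ be the horizontal lift of
$\gamma_{\tau}=\exp_{\gamma}(\tau Z)$ which starts at $c(0)$. In coordinates, the acceleration of $\gamma_{\tau}$
is a smooth function of $\tau$ and of the $2$-jets of $\gamma$ and $Z$, and these jets are
bounded. Its covariant derivative at $\tau=0$ is $D^{2}Z+R^{T}(Z,X)X$.
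Since the transverse curvature lies between $0$ and $K$, this proves (i).

The fields $c_{\tau}'$ are horizontal, so
$$ \ip{\nabla_{t}W}{\nu}=\ip{\nabla_{\tau}c_{\tau}'}{\nu}
   =\ip{S_{X}W^{v}}{\nu}-\ip{A_{Z}\nu}{X}=\ip{S_{X}W^{v}}{\nu}+\ip{A_{X}\nu}{Z}\;.$$
On the other hand $\nabla_{t}\nu=-S_{X}\nu+A_{X}\nu$. Adding up, we find
$\ip{W}{\nu}'=2\ip{A_{X}\nu}{Z}$, and (ii) follows because $W(0)=0$.
\eop

\subsection{Curves with small acceleration}

By Inequality (\ref{eq:ric}), the field $A_{X}\nu$ cannot vanish along a geodesic of length $\pi$.
We shall now see that it cannot even be small as a distribution, and that this remains
true if the geodesic is bent a little. The point is that $A_{X}\nu$ can only oscillate where
$\varrho$ is large, while (\ref{eq:ric}) bounds the integral of $\varrho$. Put
$$ \mu=\frac{1}{1000K}\;.$$

\begin{prop} \label{sa1}
There is an absolute constant $\delta_{0}\in(0,1]$ with the following property.
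Let $c$ be admissible with $b(c)\leq\mu$, and let $\nu$ be a dual holonomy field along $c$
with $|\nu(\pi)|=1$. Then there is a horizontal field $Z$ of class $C^{1,1}$,
with compact support in $(0,\pi)$, such that
$$ \Big|\int_{0}^{\pi}\ip{A_{X}\nu}{Z}\,dt\,\Big|>\delta_{0}K^{-7}N(Z)\;.$$
\end{prop}

\Proof
Suppose that there is no such $Z$, and write $\delta=\delta_{0}k^{-14}$.
The constant $\delta_{0}$ will be fixed in the course of the proof.
We use the notation of Proposition \ref{dh1}, and we trivialize $\cH$ along $c$ by $D$-parallel
fields. Note that $|X|\leq2$, so that $|s|\leq2k$ and $|A_{X}n|\leq2k$.

First we estimate $A_{X}n$ pointwise. Let $t\in[0,\pi]$, and let $I\subset[0,\pi]$ be an interval
of length $\ell\leq1/k$ which contains $t$. Since $|s|\leq2k$, we have $|\nu|\leq8|\nu(t)|$ on $I$.
Inequality (\ref{eq:ric}) gives $s'+\varrho\leq5k^{2}$, and hence
$$ \int_{I}\varrho\leq4k+5k^{2}\ell\leq9k\;.$$
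By Equation (\ref{eq:da}) and Lemma \ref{bft1} we have
$|D(A_{X}\nu)|\leq(2k\sqrt{\varrho}+13k^{2})|\nu|$. Integrating and using the Cauchy--Schwarz inequality,
we see that the oscillation of $A_{X}\nu$ on $I$ is at most
$$ 8\,(6k^{3/2}\ell^{1/2}+13k^{2}\ell)\,|\nu(t)|\leq152\,k^{3/2}\ell^{1/2}|\nu(t)|\;.$$
Let $a\geq0$ be a standard bump function of integral $1$, rescaled so as to have support in
the interior of $I$. For any parallel unit field $E$ we have $N(aE)\leq C_{0}\ell^{-3}$, with $C_{0}$
absolute. By our assumption the $a$-average of $A_{X}\nu$ has norm at most
$C_{0}\delta\ell^{-3}$. It follows that
$$ |A_{X}n|\leq C_{0}\,\delta\,\ell^{-3}u+152\,k^{3/2}\ell^{1/2} $$
at the point $t$. Now take $\ell=\ell_{0}k^{-4}$, where $152\sqrt{\ell_{0}}=1/20$, and
choose $\delta_{0}\leq1$ so that $4C_{0}\ell_{0}^{-3}\delta_{0}\leq1/20$. Then
\begin{equation} \label{eq:small}
|A_{X}n|^{2}\leq\frac{1}{100k}\qquad\mbox{wherever }u\leq4k\;.
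\end{equation}

Next we use the positivity of the curvature. We have $u''/u=s'+s^{2}$ and
$\varrho\geq|X|^{2}\geq1-2\pi\mu$. Therefore (\ref{eq:ric}) and (\ref{eq:small}) show
that, almost everywhere on the set where $u\leq4k$,
$$ u''+u\leq\big(|A_{X}n|^{2}+(k+2\pi)\mu\big)u\leq\frac{4k}{50k}<\frac{1}{4}\;.$$
Recall that $u(\pi)=1$ and $|u'(\pi)|\leq2k$. If $u\leq4k$ on $[t,\pi]$, we obtain
\begin{eqnarray*}
u(t) & = & \cos(\pi-t)-u'(\pi)\sin(\pi-t)+\int_{t}^{\pi}\sin(t'-t)\,(u''+u)(t')\,dt' \\
     & \leq & \cos(\pi-t)+2k\sin(\pi-t)+\frac{1}{2}\;.
\end{eqnarray*}
The last expression is smaller than $4k$. By continuity we have $u\leq4k$ on all of $[0,\pi]$,
so the inequality holds for every $t$. For $t=0$ it says that $u(0)\leq-1/2$,
which is absurd.
\eop

\section{Deformations of connections}

\subsection{Metrics adapted to a submersion} \label{sec:mas}

In this section no assumption on the curvature is made. Let $\sigma:M\ra B$ be a submersion
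of a closed manifold, with $q=\dim B\geq2$. A {\em connection} on $\sigma$ is a complement
of the vertical bundle. To give a metric $g$ on $M$ for which $\sigma$ is a Riemannian
submersion is to give a metric $h$ on $B$, a metric $f$ on the vertical bundle
and a connection $\cH$.

Fix such a metric, a point $o\in B$ and the fibre $F=\sigma^{-1}(o)$. Let $x^{i}$ be normal
coordinates on a ball $U$ around $o$, and put $r=|x|$. The horizontal lifts of the
radial segments identify $\sigma^{-1}(U)$ with $U\times F$. We cover $F$ by finitely many
compact coordinate patches, with coordinates $y^{\alpha}$. The indices $i,j,l,m$ will
refer to $x$, Greek indices to $y$, and $a,b,c,d$ to both.
A connection is given by equations $dy^{\alpha}=\theta^{\alpha}_{i}dx^{i}$, and
$$ g=h+f(dy-\theta,dy-\theta)\;.$$
By our choices, $h_{ij}=\delta_{ij}+O(r^{2})$ and $\theta(0,y)=0$.

We regard the curvature as a quadratic form on bivectors,
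$R(\omega)=\frac{1}{4}R_{abcd}\,\omega^{ab}\omega^{cd}$, with the sign for which $R(\omega)$ is the
sectional curvature if $\omega$ is decomposable and of unit length. With
$\Gamma_{ab,c}=\frac{1}{2}(\partial_{a}g_{bc}+\partial_{b}g_{ac}-\partial_{c}g_{ab})$ we have
\begin{equation} \label{eq:curv}
\begin{split}
R_{abcd}={} & \tfrac{1}{2}\big(\partial_{b}\partial_{c}g_{ad}+\partial_{a}\partial_{d}g_{bc}
        -\partial_{a}\partial_{c}g_{bd}-\partial_{b}\partial_{d}g_{ac}\big) \\
 & +g^{ee'}\big(\Gamma_{bc,e}\Gamma_{ad,e'}-\Gamma_{bd,e}\Gamma_{ac,e'}\big)\;.
\end{split}
\end{equation}

\subsection{Changing the connection near a fibre}

\begin{theo} \label{cc1}
Let $\sigma:(M,g)\ra B$ be a Riemannian submersion as above, and let $\cH'$ be a connection,
defined near $F$, which agrees with $\cH$ at the points of $F$. For any $\delta>0$ and any
neighbourhood $U$ of $o$ there is a metric $\tilde{g}$ on $M$ such that
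\begin{enumerate}
\item[(i)] $\sigma$ is a Riemannian submersion for $\tilde{g}$ and some metric on $B$, and
its horizontal bundle equals $\cH'$ near $F$,
\item[(ii)] $\tilde{g}=g$ outside $\sigma^{-1}(U)$, and $|\tilde{g}-g|_{g}\leq\delta$ everywhere,
\item[(iii)] $\tilde{R}(\omega)\geq R(\omega)-\delta|\omega|_{g}^{2}$ for every bivector $\omega$.
\end{enumerate}
\end{theo}

\Proof
We may assume that $U$ is as in Subsection \ref{sec:mas}, and that $\cH'$ is given over $U$ by
a form $\theta'$. Thus $\theta'(0,y)=0$. Choose $r_{0}\leq1/4$ so that $U$ contains the ball
$r\leq2r_{0}$, and a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.
For $0<\eps<1$ and $0<\rho<r_{0}/2$ put $w=(r^{2}+\rho^{2})^{1/2}$ and
$$ \varphi=\eps\,\chi(r/r_{0})\,w^{3/4}\;,\qquad \psi=\eps\,\chi(r/r_{0})\,w^{9/8}\;,\qquad
   \tilde{\theta}=\theta+\chi(r/\rho)(\theta'-\theta)\;.$$
We define
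$$ \tilde{g}=e^{-2\varphi}h+e^{-2\psi}f(dy-\tilde{\theta},dy-\tilde{\theta})\;.$$
This metric satisfies (i), and equals $g$ for $r\geq2r_{0}$. We will show that it satisfies (ii) and (iii)
if first $\eps$ and then $\rho$ is chosen small enough. All constants below, including the implied ones, are independent
of $\eps$ and $\rho$. We measure tensors by their components, which is harmless
as $\delta$ is arbitrary.

For $r_{0}\leq r\leq2r_{0}$ the difference $\Delta=\tilde{g}-g$ is $O(\eps)$ in the
$C^{2}$-norm, so there is nothing to prove. Assume from now on that $r\leq r_{0}$, and note
that $w\leq1$. The Euclidean Hessian of $w^{p}$, for $0<p<2$, has the eigenvalue
$pw^{p-2}$ with multiplicity $q-1$, and one more eigenvalue, which lies between $p(p-1)w^{p-2}$ and $pw^{p-2}$.
Therefore all eigenvalues of $(\psi_{ij})=(\partial_{i}\partial_{j}\psi)$ are at least
$\frac{9}{64}\eps w^{-7/8}$, while the sum of any two eigenvalues of $(\varphi_{ij})$ is at least
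$\frac{9}{16}\eps w^{-5/4}$.

Let $\mathbf{1}$ be the characteristic function of the set $r\leq2\rho$, and put
$$ E=\eps w^{-1/4}+\mathbf{1}\;.$$
Since $\theta'-\theta$ vanishes for $x=0$, the form $\eta=\tilde{\theta}-\theta$ and its
$y$-derivatives are $O(\rho\mathbf{1})$. Likewise $\partial_{x}\eta$ and
$\partial_{x}\partial_{y}\eta$ are $O(\mathbf{1})$, and $\partial_{x}^{2}\eta=O(\rho^{-1}\mathbf{1})$.
Moreover $\tilde{\theta}=O(w)$, $\partial\varphi=O(\eps w^{-1/4})$ and $\partial\psi=O(\eps)$.
The components of $\tilde{g}$ are
$$ \tilde{g}_{\alpha\beta}=e^{-2\psi}f_{\alpha\beta}\;,\qquad
   \tilde{g}_{i\alpha}=-\tilde{g}_{\alpha\beta}\tilde{\theta}^{\beta}_{i}\;,\qquad
   \tilde{g}_{ij}=e^{-2\varphi}h_{ij}+\tilde{g}_{\alpha\beta}\tilde{\theta}^{\alpha}_{i}\tilde{\theta}^{\beta}_{j}\;.$$
By differentiating them we find the following.
\begin{enumerate}
\item[(a)] $\Delta_{ab}$, $\partial_{y}\Delta_{ab}$, $\partial_{y}^{2}\Delta_{ab}$ and
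$\partial_{x}\Delta_{\alpha\beta}$ are $O(\eps+\rho\mathbf{1})$.
\item[(b)] $\partial_{x}\Delta_{ab}$ and $\partial_{x}\partial_{y}\Delta_{ab}$ are $O(E)$, and
$\partial_{x}\Delta_{i\alpha}$ is also bounded.
\item[(c)] The second derivatives in $x$ satisfy
\begin{eqnarray*}
\partial_{l}\partial_{m}\Delta_{\alpha\beta} & = & -2\psi_{lm}f_{\alpha\beta}+O(\eps)\;,\\
\partial_{l}\partial_{m}\Delta_{i\alpha} & = & O(\eps+\rho^{-1}\mathbf{1})\;,\\
\partial_{l}\partial_{m}\Delta_{ij} & = & -2\varphi_{lm}\delta_{ij}+O(E+E^{2})\;.
\end{eqnarray*}
\end{enumerate}
In (c) we used that $\psi\,\psi_{lm}$ and $w\,\psi_{lm}$ are $O(\eps)$, and that
$\varphi_{lm}(e^{-2\varphi}h_{ij}-\delta_{ij})=O(\eps^{2}w^{-1/2}+\eps)$.
In particular (a) gives (ii).

By (a) and (b), all Christoffel symbols change by $O(E)$, the symbols $\Gamma_{\alpha\beta,c}$
change only by $O(\eps+\rho)$, and $\tilde{\Gamma}_{ab,c}$ is bounded unless both $a$ and $b$ are $x$-indices.
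So a product in Equation (\ref{eq:curv}) contains at most one unbounded factor, except when
$a,b,c,d$ are all $x$-indices. Hence the components of $Q=\tilde{R}-R$ satisfy
\begin{eqnarray*}
Q_{\alpha\beta\gamma\lambda} & = & O(\eps+\rho)\;,\\
Q_{i\alpha\beta\gamma}\,,\;Q_{ij\alpha\beta} & = & O(E)\;,\\
Q_{i\alpha j\beta} & = & \psi_{ij}f_{\alpha\beta}+O(E)\;,\\
Q_{ijl\alpha} & = & O(E+\rho^{-1}\mathbf{1})\;,\\
Q_{ijlm} & = & \varphi_{il}\delta_{jm}+\varphi_{jm}\delta_{il}-\varphi_{jl}\delta_{im}
               -\varphi_{im}\delta_{jl}+O(E+E^{2})\;.
\end{eqnarray*}
The leading term in the last line is a quadratic form on $\Lambda^{2}\RR^{q}$ whose
eigenvalues are the sums of two eigenvalues of $(\varphi_{ij})$.

Write a bivector as $\omega=\omega_{0}+\omega_{1}+\omega_{2}$, where $\omega_{p}$ collects the
components with exactly $p$ $x$-indices. We have shown that, for some constants $c_{1},C_{1}>0$,
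\begin{eqnarray*}
Q(\omega) & \geq & 2c_{1}\eps\,\big(w^{-7/8}|\omega_{1}|^{2}+w^{-5/4}|\omega_{2}|^{2}\big)
   -C_{1}(\eps+\rho)|\omega_{0}|^{2} \\
 & & {}-C_{1}E\,|\omega|\,(|\omega_{1}|+|\omega_{2}|)-C_{1}E^{2}|\omega_{2}|^{2}
   -C_{1}\rho^{-1}\mathbf{1}\,|\omega_{1}||\omega_{2}|\;.
\end{eqnarray*}
We may assume that $C_{1}(\eps+\rho)\leq\delta/2$. The two terms containing $E$ are together at least
$$ -\frac{\delta}{2}|\omega|^{2}-C_{2}\big(\eps^{2}w^{-1/2}+\mathbf{1}\big)
   \big(|\omega_{1}|^{2}+|\omega_{2}|^{2}\big)\;,$$
where $C_{2}$ depends on $\delta$. Fix $\eps$ with $2C_{2}\eps\leq c_{1}$.
Since $w\leq3\rho$ on the support of $\mathbf{1}$, we have
$C_{2}(\eps^{2}w^{-1/2}+\mathbf{1})\leq c_{1}\eps w^{-7/8}$ for all small $\rho$.
This uses up at most half of the positive term. The other half is at least
$$ 2c_{1}\eps\,w^{-17/16}\,|\omega_{1}||\omega_{2}|\;,$$
and because $17/16>1$ it exceeds $C_{1}\rho^{-1}\mathbf{1}\,|\omega_{1}||\omega_{2}|$ for
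small $\rho$. Thus $Q(\omega)\geq-\delta|\omega|^{2}$.
\eop

\Rem
Property (iii) holds for all bivectors, and not only for the decomposable ones. Hence the
deformation preserves strict lower bounds for the curvature operator, as well as for the sectional
curvature.

\section{The horizontal metric in positive curvature}

\subsection{Large scales}

We now return to the setting of Subsection \ref{sec:bft}. To reach a point by a horizontal
curve, we minimize the distance from the end of the curve to this point, with a penalty for
bending. This is the usual way of deriving an open mapping theorem from Ekeland's principle
\cite{E}; here the minimum is attained.

\begin{prop} \label{large0}
Let $c_{0}:[0,\pi]\ra M$ be a horizontal geodesic of unit speed, and put
$\delta=\delta_{0}K^{-7}/100$. If $d(c_{0}(\pi),y)\leq\delta\mu$, then there is a horizontal
curve from $c_{0}(0)$ to $y$ of length at most $\pi+\pi^{2}d(c_{0}(\pi),y)/\delta$.
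\end{prop}

\Proof
On the set of admissible curves with the same initial point and velocity as $c_{0}$,
consider the function
$$ \Phi(c)=d(c(\pi),y)+\delta\,b(c)\;.$$
A minimizing sequence has bounded acceleration, so a subsequence converges in the
$C^{1}$-topology to an admissible curve $c$. Since $b$ is lower semicontinuous under such limits,
$c$ minimizes $\Phi$. Comparison with $c_{0}$ gives $b(c)\leq d(c_{0}(\pi),y)/\delta\leq\mu$.
In particular the length of $c$ satisfies the required bound, and we only have to show
that $c(\pi)=y$.

Suppose that $c(\pi)\neq y$. Let $\lambda$ be the final velocity of a minimal unit speed geodesic from $y$ to $c(\pi)$.
Near $c(\pi)$ the function $d(\,\cdot\,,y)$ is bounded above by a smooth function which has the same
value at $c(\pi)$ and has gradient $\lambda$ there. Let $\nu$ be the dual holonomy field along $c$ with
$\nu(\pi)=\lambda^{v}$. Apply Lemma \ref{dh2} and the minimality of $c$, for both signs of $\tau$.
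We obtain
\begin{equation} \label{eq:first}
\Big|\,\ip{\lambda^{h}}{Z(\pi)}+2\int_{0}^{\pi}\ip{A_{X}\nu}{Z}\,dt\,\Big|\leq\delta N(Z)
\end{equation}
for every horizontal field $Z$ of class $C^{1,1}$ which vanishes near $0$.

We claim that $\lambda^{v}$ is not small. Let $E$ be a $D$-parallel horizontal unit field with
$\ip{\lambda^{h}}{E(\pi)}=|\lambda^{h}|$, and take
$$ Z(t)=k^{2}\max(t-\pi+1/k,0)^{2}E(t)\;.$$
Then $Z(\pi)=E(\pi)$, $|Z|\leq1$ and $N(Z)=6K$. The support of $Z$ has length $1/k$, and on it we
have $|A_{X}\nu|\leq2k|\nu|\leq16k|\lambda^{v}|$. So Inequality (\ref{eq:first}) gives
$|\lambda^{h}|\leq6K\delta+32|\lambda^{v}|$. As $\lambda$ is a unit vector and $6K\delta\leq1/2$,
it follows that $|\lambda^{v}|\geq1/100$.

Now apply Inequality (\ref{eq:first}) to the fields $Z$ with compact support in $(0,\pi)$.
For the normalized field $\bar{\nu}=\nu/|\lambda^{v}|$ it yields
$$ \Big|\int_{0}^{\pi}\ip{A_{X}\bar{\nu}}{Z}\,dt\,\Big|\leq100\,\delta N(Z)=\delta_{0}K^{-7}N(Z)\;,$$
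in contradiction with Proposition \ref{sa1}.
\eop

\begin{theo} \label{large1}
There is an absolute constant $C$ with the following property. Let $M$ be a complete
Riemannian manifold with sectional curvature at least $1$, equipped with a Riemannian
foliation of codimension at least two and of transverse curvature at most $K$. Then
$$ d(x,y)\leq\dH(x,y)\leq2\pi+CK^{8}\,d(x,y) $$
for all $x,y\in M$. The constant $2\pi$ cannot be replaced by any number smaller than $\pi$,
even if $CK^{8}$ is replaced by a constant depending on the foliated manifold.
\end{theo}

\Proof
The first inequality is obvious. Suppose that $d(x,y)\leq\delta\mu$, with $\delta$ as above, and choose
a horizontal geodesic $c_{0}$ of length $\pi$ which ends at $x$. Running backwards along $c_{0}$, and
then along the curve of Proposition \ref{large0}, we get
$$ \dH(x,y)\leq2\pi+\pi^{2}d(x,y)/\delta\;.$$
In general, cut a minimal geodesic from $x$ to $y$ into at most $1+d(x,y)/(\delta\mu)$ pieces of
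length at most $\delta\mu$. Summation gives
$$ \dH(x,y)\leq2\pi+\Big(\frac{2\pi}{\delta\mu}+\frac{\pi^{2}}{\delta}\Big)d(x,y)\;,$$
and $\delta\mu=10^{-5}\delta_{0}K^{-8}$.

For the last assertion, rescale the metric $g_{\eps}$ of Example \ref{hm1} (iii) so that its curvature is at
least $1$. The scaling factor may be taken to tend to $1$ as $\eps\ra0$. Since $a$ is arbitrary, we obtain foliations with
arbitrarily close points whose horizontal distance is bounded below by a number as near to $\pi$ as we like.
\eop

\Rem
The lower bound $1$ was used only for planes spanned by a horizontal and a vertical vector.
For the other planes, the proof of the inequality needs only that the curvature is non-negative.
\vspace{3mm}

By the classical theorem of Bonnet and Myers we have $d\leq\pi$. This gives:

\begin{cor} \label{large2}
Under the assumptions of Theorem \ref{large1}, the diameter of $(M,\dH)$ is at most
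$\pi(2+CK^{8})$. In particular, the horizontal diameter of a Riemannian submersion $M\ra B$
with $M$ complete and of curvature at least $1$ is bounded in terms of the maximal
curvature of $B$ alone.
\end{cor}

\subsection{Small scales}

The example which shows that an additive constant is needed in Theorem \ref{large1}
is a foliation which is not a submersion. We shall now see that the same phenomenon can be produced on
every submersion, and that positive curvature says nothing about the horizontal
distribution near a point.

\begin{theo} \label{small1}
Let $\sigma:(M,g)\ra B$ be a Riemannian submersion, with $M$ closed of dimension $n$ and
$2\leq q=\dim B<n$. Suppose that the sectional curvature of $g$ is greater than a constant $\kappa_{0}$, and let $F$ be a fibre.
Each of the following can be achieved by a metric $\tilde{g}$ which is arbitrarily
$C^{0}$-close to $g$, equals $g$ outside a given neighbourhood of $F$, has sectional curvature
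greater than $\kappa_{0}$, and for which $\sigma$ is again a Riemannian submersion.
\begin{enumerate}
\item[(i)] The horizontal distribution is integrable near $F$, and $\dH$ induces the discrete
topology on $F$.
\item[(ii)] At a given point of $F$, the germ of the horizontal distribution is diffeomorphic to a
given germ of a smooth distribution of rank $q$ on $\RR^{n}$.
\end{enumerate}
\end{theo}

\Proof
As $M$ is compact, the metric of Theorem \ref{cc1} has curvature greater than $\kappa_{0}$ when $\delta$ is
small. So it is enough to choose the connection $\cH'$, that is, a form $\theta'$ on
$U\times F$ which vanishes for $x=0$.

For (i) take $\theta'=0$. Over a small ball around $o$, the horizontal curves of $\tilde{g}$ are then
constant in $y$. A horizontal curve joining two different points of $F$ must leave the preimage of this
ball, so its length has a positive lower bound.

For (ii), choose coordinates $(x,y)$ on $\RR^{q}\times\RR^{n-q}$ in which the given distribution is
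transversal to the slices $x=\mathrm{const}$ near the origin. Lifting the radial segments in $\RR^{q}$ to
curves tangent to the distribution, we obtain new coordinates in which it is given by
$dy=\theta''$, with $\theta''(0,y)=0$. Identify the $y$-space with a chart of $F$
around the given point. Let $\theta'$ be the product of $\theta''$ with a cut-off function of $y$
which equals $1$ near that point.
\eop

\begin{exs} \rm
(i) Each of the Hopf fibrations of a unit sphere is a Riemannian submersion for metrics which are
arbitrarily $C^{0}$-close to the round one, have curvature greater than $1-\delta$ for any given $\delta>0$, and
have vanishing O'Neill tensor $A$ on an open set. The horizontal distribution is then not bracket generating, and
the metric $\dH$ does not induce the topology of the sphere.

(ii) Apply Theorem \ref{small1} (ii) to $S^{3}\ra S^{2}$ and to the germ $dy=(x^{1})^{N}dx^{2}$, for
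an integer $N\geq1$. Along a horizontal curve of small length $t$ which starts at the origin, we have $y=O(t^{N+1})$.
So even when the horizontal distribution is bracket generating at a point, positive curvature gives
no H\"older exponent for $\dH$ at that point.
\end{exs}

\section*{References}

\begin{list}{[\arabic{enumi}]}
{\usecounter{enumi}\settowidth\labelwidth{[99]}
\leftmargin\labelwidth\advance\leftmargin\labelsep}

\small

\bibitem{AGW}
P. Angulo-Ardoy, L. Guijarro, G. Walschap, Twisted submersions in nonnegative sectional
curvature. {\em arXiv:}~1212.2569.

\bibitem{BH}
C. B\"ar, B. Hanke, Local flexibility for open partial differential relations.
{\em Comm. Pure Appl. Math. 75,} 2022, pp. 1377--1415.

\bibitem{E}
I. Ekeland, On the variational principle. {\em J. Math. Anal. Appl. 47,} 1974, pp. 324--353.

\bibitem{GW}
D. Gromoll, G. Walschap, {\em Metric Foliations and Curvature.} Progress in Mathematics 268,
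Birkh\"auser, Basel, 2009.

\bibitem{LW}
A. Lytchak, B. Wilking, Smoothness of submetries. {\em arXiv:}~2411.15324.

\bibitem{Mo}
R. Montgomery, {\em A Tour of Subriemannian Geometries, Their Geodesics and Applications.}
Mathematical Surveys and Monographs 91, American Mathematical Society, Providence, 2002.

\bibitem{ON}
B. O'Neill, The fundamental equations of a submersion. {\em Michigan Math. J. 13,} 1966,
pp. 459--469.

\bibitem{PW}
C. Pro, F. Wilhelm, Riemannian submersions need not preserve positive Ricci curvature.
{\em Proc. Amer. Math. Soc. 142,} 2014, pp. 2529--2535.

\bibitem{SX}
Y. Shi, Z. Xie, Horizontal diameter of unit spheres with polar foliations and infinitesimally
polar actions. {\em arXiv preprint.}

\bibitem{Sp}
L. D. Speran\c{c}a, On Riemannian foliations over positively curved manifolds.
{\em J. Geom. Anal. 28,} 2018, pp. 2206--2224.

\bibitem{T}
K. Tapp, Bounded Riemannian submersions. {\em Indiana Univ. Math. J. 49,} 2000, pp. 637--654.

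\bibitem{W}
B. Wilking, A duality theorem for Riemannian foliations in nonnegative sectional curvature.
{\em Geom. Funct. Anal. 17,} 2007, pp. 1297--1320.

\normalsize

\end{list}

\end{document}
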